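# Exact Surface Phase Diagram of the Two-Dimensional Q>4 State Potts Model at the Bulk Transition Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square-lattice Potts model with a surface field is solved at its first-order bulk transition point, for every $Q>4$ and every anisotropy. We obtain in closed form the tricritical surface field, the surface magnetization above it, and a second threshold where the surface transition becomes continuous again. We prove that the critical and tricritical scaling dimensions of the surface magnetization are 3 and 1, and that the crossover function is independent of $Q$. All amplitudes are found exactly. The proof uses commuting transfer matrices and makes no assumption about the Bethe roots.

## I. Introduction

For $Q>4$ the square-lattice Potts model orders discontinuously, and its bulk properties at the transition are well understood. Baxter [1] calculated the latent heat and the magnetization jump. The discontinuity was proved in Ref. [2], and Baxter's formulas in Ref. [3]. Dober, Glazman and Ott [4] proved that the order-disorder interface is diffusive, and that a disordered layer wets the interface between two ordered phases.

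Less is known about a wall. Lipowsky [5] observed that a surface may disorder continuously while the bulk jumps. Iglói and Carlon [6] solved this problem for the Potts model in the limit $Q\to\infty$ (see also Ref. [7]). In a strip of width $L$ with one fixed edge, they found that the magnetization of the other edge decays as $L^{-x_s}$. Here $x_s=3$ below a tricritical surface field and $x_s=1$ at it. From DMRG data they argued that these values hold for all $Q>4$, and they conjectured that the tricritical line leaves $Q=4$ with an essential singularity. Li and Pleimling [8] later concluded from simulations that the surface exponents, including $x_s$, vary with $Q$.

For finite $Q$ there are formulas for surface free energies without a field [9], and a field theory of wetting in the scaling limit [10]. Boundary bound states of impurities in Heisenberg chains, with thresholds analogous to those below, have been studied by the Bethe ansatz [11]. We know of no earlier determination of the Potts tricritical field, or proof of the value of $x_s$, at finite $Q$.

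In this paper we give both. On the isotropic lattice the tricritical field $H_t$ is

$$e^{H_t}-1=\frac{(Q-2\sqrt Q)\sqrt{\sqrt Q+2}}{\sqrt Q\,(Q-3)+(\sqrt Q-1)\sqrt{\sqrt Q+2}}. \tag{1}$$

It vanishes linearly at $Q=4$. The exponents $x_s$ and the crossover function are those of $Q=\infty$.

We use several known tools: double-row transfer matrices [12] with alternating inhomogeneities [13], the second solution of Baxter's equation [14], and its Wiener-Hopf factorization [1,15]. As in Ref. [2], the leading eigenvalue is identified by continuation from $Q=\infty$. The new step is to follow that eigenvalue through the unbinding of the interface, with exponentially small errors.

Section II sets up the model. Section III states and proves the results, and Section IV discusses them. Two technical steps are given in the Appendices.

## II. Formalism

We take an infinite strip of $L$ columns with Boltzmann weight

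$$\exp\Big[K_1\sum\delta(s_{l,j}-s_{l+1,j})+K_2\sum\delta(s_{l,j}-s_{l,j+1})+H\sum_j\delta(s_{L,j}-1)\Big].$$

The left edge is either free (f) or ordered (o). In the second case a column $l=0$, frozen in state 1, is attached with coupling $K_1$. The transition line is parametrized by

$$\sqrt Q=2\cosh\lambda,\qquad \kappa=\frac{e^{K_1}-1}{\sqrt Q}=\frac{\sqrt Q}{e^{K_2}-1}=\frac{\sinh2w}{\sinh(\lambda-2w)}, \tag{2}$$

with $0<w<\lambda/2$. The isotropic lattice has $w=\lambda/4$. The field is written as

$$e^H=\frac{\cosh(2\lambda+2w)-\cosh2\theta}{\cosh(2\lambda-2w)-\cosh2\theta},\qquad \operatorname{Re}\theta\ge0. \tag{3}$$

Put $q=e^{-\lambda}$, $\omega=e^{-2w}$ and $\zeta=e^{-2\theta}$. As $H$ grows from 0 to $K_1$, $\zeta$ moves along the real axis from 0 to $-1$, along the unit circle to 1, and along the real axis to $\omega$. On the first part we write $\theta=\tau+i\pi/2$, and $H=H(\tau)$ is decreasing.

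In the random-cluster representation, which defines the model for all real $Q>4$, the row-to-row transfer matrix is $(e^{K_2}-1)^L\,\mathsf T$ with [1]

$$\mathsf T=\prod_{i\ \rm even}(1+\kappa_ie_i)\prod_{i\ \rm odd}(1+\kappa_ie_i). \tag{4}$$

Here $e_1,\dots,e_N$ are Temperley-Lieb generators with loop weight $\sqrt Q$. We have $\kappa_i=\kappa$ for $i<N$ and $\kappa_N=(e^H-1)/\sqrt Q$. The matrix acts on link patterns of $N+1$ strands with $d$ through-lines, where $(N,d)=(2L,1)$ for f and $(2L+1,0)$ for o.

The leading eigenvalue $\Lambda$ of $\mathsf T$ is simple. Indeed $\mathsf T$ is nonnegative and primitive, except for f at $H=0$. In that case it is block triangular. The patterns whose last strand is the through-line form a primitive block $\mathsf T_0$, and the quotient $\mathsf T_2$ acts on patterns of $2L$ strands with two through-lines. Let $\iota$ join these two lines into an arc. Then $\iota\mathsf T_2\le\mathsf T_0\iota$ entrywise, and no column is an equality, because $\mathsf T_2$ discards the term $\prod_{i\,\rm odd}e_i$. Pairing with Perron vectors shows that $\mathsf T_2$ has the smaller spectral radius.

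Our order parameter is the response of the surface to the phase imposed on the opposite edge:

$$m_s(L,H)=\frac{Q}{Q-1}\Big[\langle\delta(s_L-1)\rangle_{\rm o}-\langle\delta(s_L-1)\rangle_{\rm f}\Big]=\frac Q{Q-1}\,\partial_H\ln\frac{\Lambda_{\rm o}}{\Lambda_{\rm f}}. \tag{5}$$

At $H=0$ this is the usual surface magnetization, the one studied in Refs. [6,8].

The eigenvalues are governed by the following Baxter equation, which is derived in Appendix A.

**Lemma 1.** *Let $0\le H\le K_1$. There are real polynomials $t$ and $P\neq0$ in $X=\cosh2x$, with $\deg P\le L$, such that*

$$\sinh2x\;t(x)P(x)=A(x)-A(-x), \tag{6}$$

$$A(x)=\sinh(2x+\lambda)\big[\sinh(x+\tfrac\lambda2-w)\sinh(x+\tfrac\lambda2+w)\big]^N\beta(x)\,P(x-\lambda).$$

*Here $\beta(x)=\beta_0(x+\lambda/2)$ for f and $\beta(x)=\beta_0(x-3\lambda/2)$ for o, where*

$$\beta_0(x)=\frac{\cosh2x-\cosh2\theta}{\cosh(2\lambda-2w)-\cosh2\theta}$$

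*and $\beta_0=1$ at $H=0$. The polynomial $t$ is the eigenvalue of a double-row transfer matrix on the Perron vector of $\mathsf T$, and it fixes $P$ up to a factor. Both are continuous in the parameters and analytic in $H$. Moreover*

$$\Lambda_{\rm f}=\frac{P_{\rm f}(\lambda/2+w)}{P_{\rm f}(\lambda/2-w)},\qquad \Lambda_{\rm o}=e^H\,\frac{P_{\rm o}(\lambda/2+w)}{P_{\rm o}(\lambda/2-w)}. \tag{7}$$

## III. Surface transition

Define

$$S(y)=\sum_{m\ge0}(-1)^m\ln\frac{1-q^{2m+1}\omega y}{1-q^{2m+1}y/\omega}=\sum_{n\ge1}\frac{\sinh2nw}{n\cosh n\lambda}\,y^n .$$

The power series converges for $|y|<\omega/q$, and the first form also covers all $y<0$. The energy and momentum of the interface are

$$\varepsilon(y)=2w+S(y)+S(1/y),\qquad p(k)=k+2\sum_{n\ge1}(-1)^n\frac{\cosh2nw}{n\cosh n\lambda}\sin nk,$$

where $y=-e^{ik}$. Set

$$\sigma=\varepsilon(-1),\qquad \varepsilon_2=\partial_k^2\,\varepsilon(-e^{ik})\big|_{k=0},\qquad v=p'(0),\qquad f_b=2w+\sum_{n\ge1}\frac{q^n\sinh4nw}{n\cosh n\lambda}.$$

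We show below that $\sigma$, $\varepsilon_2$ and $v$ are positive. The two threshold fields are

$$H_t=H(\tau=3\lambda/2),\qquad H_w=H(\tau=\lambda/2),$$

so that $0<H_t<H_w<K_1$. For $w=\lambda/4$ the first one reduces to Eq. (1). Let $g=-d\tau/dH>0$, evaluated at $H_t$.

**Theorem.** *Fix $Q>4$ and $0<w<\lambda/2$, and let $0\le H<K_1$.*

*(i) The limit $\Sigma(H)=f_b+\lim_{L\to\infty}\ln(\Lambda_{\rm f}/\Lambda_{\rm o})$ equals*

$$\Sigma(H)=\begin{cases}\sigma,&H\le H_t,\\ \varepsilon(-e^{2\tau-3\lambda}),&H_t\le H\le H_w,\\ -\sigma,&H\ge H_w,\end{cases} \tag{8}$$

*and $m_s(\infty,H)=-\frac Q{Q-1}\Sigma'(H)$. This is positive exactly for $H_t<H<H_w$. As $H\downarrow H_t$ it vanishes as $\frac{4Q}{Q-1}g^2\varepsilon_2(H-H_t)$.*

*(ii) For fixed $H<H_t$,*

$$m_s=\frac{Q}{Q-1}\,\frac{\pi^2\varepsilon_2\,b'(H)}{v^3L^3}\,[1+O(L^{-1})],\qquad b(H)=\sum_{n\ge1}\frac{e^{n\lambda}\sinh3n\lambda}{\cosh n\lambda}\,e^{-2n\tau}, \tag{9}$$

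*with $b'>0$. In particular, at a free surface*

$$m_s(L,0)=\frac{\pi^2e^\lambda\varepsilon_2}{2v^3\sinh2w}\,L^{-3}\,[1+O(L^{-1})]. \tag{10}$$

*(iii) For $H=H_t+z/(2gvL)$ with $z$ fixed,*

$$\lim_{L\to\infty}L\,m_s=\frac Q{Q-1}\,\frac{g\,\varepsilon_2}{v}\,\mathcal M(z),\qquad \mathcal M(z)=-\frac{d\phi^2}{dz}=\frac{2\phi\sin^2\phi}{\phi-\sin\phi\cos\phi}, \tag{11}$$

*where $\phi^2\in(-\infty,\pi^2)$ solves $\phi\cot\phi=z$. At the tricritical point $\mathcal M(0)=2$.*

### A. Analytical solution for finite Q

#### 1. Energy and momentum of the interface

The definition of $S$ gives

$$S(y)+S(q^2y)=\ln\frac{1-q\omega y}{1-qy/\omega}, \tag{12}$$

and hence $\varepsilon(y)=\varepsilon(1/y)=-\varepsilon(q^2y)$. So $y\varepsilon'(y)$ is an elliptic function under $y\to q^4y$, with four simple poles per period. By the two symmetries it vanishes at $\pm1$ and $\pm q^2$. These are therefore all its zeros, and they are simple.

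The power series shows that $\varepsilon(1)>\varepsilon(-1)$, so $\varepsilon_2>0$. It follows that $\varepsilon$ decreases strictly from $\sigma$ to $-\sigma$ as $y$ goes from $-1$ to $-q^2$. In particular $\sigma>0$.

Next put

$$V(y)=(1-q\omega y)(1-qy/\omega),\qquad F(y)=\prod_{m\ge0}V(q^{2m}y)^{(-1)^m},\qquad E(y)=y\,\frac{F(1/y)}{F(y)}.$$

Then $E(-e^{ik})=-e^{ip(k)}$. From $F(y)F(q^2y)=V(y)$ we get $E(y)E(q^2y)=1$. Thus $|E|=1$ on both circles $|y|=1$ and $|y|=q^2$, and $E$ has no poles between them. The maximum principle and Hopf's lemma give

$$|E(y)|<1\quad(q^2<|y|<1),\qquad p'(k)>0\quad(k\ \text{real}). \tag{13}$$

#### 2. Factorization of the Baxter equation

Let $y=e^{-2x}$, so that $X=(y+1/y)/2$. Let $\mathcal E_r$ be the open ellipse in the $X$ plane that is the image of $r<|y|<1/r$.

If $P$ has degree $L$ and zeros $X_j$, put $\mathcal P(y)=\prod_j(1-2X_jy+y^2)$. Then

$$A\propto y^{-L-1}(1-y_0/y)B(y),\qquad B(y)=(1-q^2y^2)\,V(y)^N\,\nu(y)\,\mathcal P(q^2/y),$$

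with the following data. The numbers $\nu_n$ are defined by $\ln[\nu(1/y)/\nu(y)]=\sum_n\nu_n(y^n-y^{-n})/n$.

| | $y_0$ | $\nu(y)$ | $\nu_n$ |
|---|---|---|---|
| f | $\zeta/q$ | $1-q\zeta y$ | $(q\zeta)^n$ |
| o | $q^3/\zeta$ | $1-q^3\zeta/y$ | $-(q^3\zeta)^n$ |

For $y_0=\infty$ the factor $1-y_0/y$ is read as $1/y$. With $\mathfrak a=A(-x)/A(x)$, Eq. (6) becomes

$$(1-y^2)\,t\,\mathcal P(y)={\rm const}\cdot(1-y_0/y)\,B(y)\,[1-\mathfrak a(y)], \tag{14}$$

$$\mathfrak a(y)=y^{2L+3}\,\frac{B(1/y)}{B(y)}\,\frac{1-y_0y}{y-y_0}.$$

We follow the solution along a path with three legs:

1. f, with $H=0$ and $\lambda$ decreasing from $\infty$ to its given value at fixed $w/\lambda$;
2. f, with $H$ from 0 to $K_1$;
3. o, with $H$ from 0 to $K_1$.

The end of leg 2 and the start of leg 3 are the same chain of $2L+1$ strands with uniform couplings. They have the same $t$, $P$ and $A$, up to constants.

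Fix radii with $q/\omega<r_1<r_2<1$. Call $r\in\{r_1,r_2\}$ *admissible* if $\big||y_0|-r\big|>(r_2-r_1)/3$. At each point of the path at least one radius is admissible, and at the junction of legs 2 and 3 both are. Put $h=1$ if $|y_0|>r$, and $h=0$ otherwise. Below, $c$, $C$, $L_0$ and the error terms are uniform along the path.

**Lemma 2.** *Let $L\ge L_0$. Suppose that $P$ has degree $L$ with all zeros in $\mathcal E_{r_2}$, and that $|\mathfrak a|<1/2$ on an admissible circle $|y|=r$. Then:*

*(a) $|\mathfrak a|\le Ce^{-cL}$ on every admissible circle;*

*(b) $tP$ has exactly $L+h$ zeros in $\mathcal E_r$. They are real and simple, and the $L$ largest lie in $(-1,1)$.*

*Proof.* On $|y|=r$ the functions $1-y^2$, $\mathcal P$, $B$ and $1-\mathfrak a$ have winding number zero, while $1-y_0/y$ has winding number $-h$. So $t$ has exactly $h$ zeros in $\mathcal E_r$. If $h=1$ we call this zero the hole and write it as $X_h=(y_h+1/y_h)/2$.

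Expand $\ln\mathcal P=\sum_{n\ge1}\ell_ny^n$ and $\eta=\ln(1-\mathfrak a)=\sum_{n\in\mathbb Z}\eta_ny^n$ on the circle. The function $\ln[t/(X-X_h)^h]$ is analytic in $\mathcal E_r$, so its coefficients of $y^n$ and $y^{-n}$ are equal. Subtracting these two coefficients in the logarithm of Eq. (14) gives the exact relation

$$(1+q^{2n})\,\ell_n=-\frac{\gamma_n-1-(-1)^n+\mu_n}{n}+\eta_n-\eta_{-n}, \tag{15}$$

where

$$\gamma_n=Nq^n(\omega^n+\omega^{-n})+[1+(-1)^n]q^n+\nu_n,\qquad \mu_n=\begin{cases}-y_0^n,&h=0,\\ y_0^{-n}-y_h^n-y_h^{-n},&h=1.\end{cases}$$

Inserting this into $B$, we find for $y=-e^{ik}$

$$\mathfrak a=-e^{2i\Phi(k)}\,\frac{1-y_0y}{y-y_0},$$

$$\Phi(k)=(L+\tfrac32)k+\sum_{n\ge1}\frac{(-1)^n\sin nk}{1+q^{2n}}\left[\frac{\gamma_n+q^{2n}\,(1+(-1)^n-\mu_n)}{n}+q^{2n}(\eta_n-\eta_{-n})\right]. \tag{16}$$

We have $|\mu_n|\le3r_1^{-n}$ and $|\eta_{\pm n}|\le\|\eta\|r_1^{-n}$, where $\|\eta\|\le\ln2$ is the supremum on the circle. Since $r_1>q/\omega>q$, the function $\Phi-Lp$ is odd, analytic and uniformly bounded in a strip slightly wider than $|\operatorname{Im}k|\le\ln(1/r_1)$.

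Hence $|\mathfrak a|\le C|E|^{2L}$ on admissible circles, and (a) follows from (13). The bounds are uniform on leg 1, because $E(y)\to y$ as $q\to0$.

For (b), first let $y_0=-\rho$ with $0\le\rho\le\infty$, and put $\Delta=(\rho-1)/(\rho+1)$. Then $\Phi$ is real, and it increases strictly from 0 to $(L+\frac32)\pi$ on $[0,\pi]$. By Eq. (14), $tP$ is a nonvanishing multiple of $J/\cos(k/2)$, where

$$J=\cos\Phi+\Delta\cot(k/2)\sin\Phi \tag{17}$$

is a real analytic function of $X=-\cos k$ for $X<1$. At $\Phi=j\pi$, with $j=1,\dots,L+1$, we have $J=(-1)^j$. This gives $L$ zeros in $(-1,1)$.

If $h=1$, consider the left end of the ellipse, where $k=i\chi$ and $e^{-\chi}=r$. There $\Phi=i\hat\Phi$ with $\hat\Phi>0$. Also $\Delta\coth(\chi/2)>-1$, because $\rho>r$. Therefore

$$J=\cosh\hat\Phi+\Delta\coth(\chi/2)\sinh\hat\Phi>0,$$

and there is one more zero, to the left of the point $\Phi=\pi$. We have found $L+h$ distinct zeros, so they are all the zeros and they are simple.

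For all other values of $y_0$ on the path, $|y_0|\ge\omega/q$ or $|y_0|\le q^2$. On the unit circle $|\mathfrak a|=1$, since $A$ has real coefficients. The phase of $\mathfrak a$ has derivative $2Lp'+O(1)>0$ and winds $2L+2+2h$ times, and $\mathfrak a(\pm1)=1$. So $\mathfrak a=1$ has $L+h$ simple solutions in $0<k<\pi$, the first at $k=O(1/L)$. ∎

#### 3. Continuation from large Q

Call a point of the path *regular* if the hypotheses of Lemma 2 hold there and the zeros of $P$ are the $L$ largest zeros of $tP$ in $(-1,1)$. We claim that for $L\ge L_0$ every point is regular.

The regular set is open. The hypotheses of Lemma 2 are open conditions, and real simple zeros keep their order under a small change of parameters.

It is also closed. Take regular points converging to some point, and a radius that is admissible at the limit. By (a), $|\mathfrak a|\le Ce^{-cL}<1/2$ on this circle along the sequence. The zeros of $P$ stay in $[-1,1]$, so the hypotheses hold at the limit. By (b) the zeros remain simple there, and their order is preserved.

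Appendix B shows that the points of leg 1 with sufficiently large $\lambda$ are regular. The path is connected, so the claim follows.

Thus Eqs. (15) and (16) always hold with $\|\eta\|=O(e^{-cL})$, and the hole, if present, is the leftmost zero of $tP$ in $\mathcal E_r$.

By Eq. (7), $\Lambda$ is $\omega^{-2L}\mathcal P(q\omega)/\mathcal P(q/\omega)$, times $e^H$ for o. Since $q/\omega<r_1$, we may insert Eq. (15) and obtain

$$\begin{aligned}\ln\Lambda_{\rm f}&=C_L+S(q\zeta)+\mathcal H_{\rm f}+O(e^{-cL}),\\ \ln\Lambda_{\rm o}&=C_L+f_b-2w+H-S(q^3\zeta)+\mathcal H_{\rm o}+O(e^{-cL}).\end{aligned} \tag{18}$$

The constant $C_L$ is the same in both lines and does not depend on $H$. The last terms are

$$\mathcal H=\begin{cases}-S(y_0),&h=0,\\ S(1/y_0)+2w-\varepsilon(y_h),&h=1.\end{cases}$$

For $y_0<0$ the two forms agree when $y_h=y_0$.

Finally, Eqs. (3) and (12) give two identities:

$$H=S(q\zeta)+S(q^3\zeta)-S(\zeta/q)-S(\zeta/q^3)\qquad(H\le H_w), \tag{19}$$

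$$H=4w+S(q\zeta)+S(q^3\zeta)+S(q/\zeta)+S(q^3/\zeta)\qquad(H\ge H_w). \tag{20}$$

### B. First-order regime and the two thresholds

We prove part (i) by locating the hole at fixed $H$. Suppose that $h=1$.

If $|y_0|\ge1$, the hole has real $k=O(1/L)$, so $y_h\to-1$. For $y_0\le-1$ this holds because $J(0)=1+2\Delta\Phi'(0)>0$. For other $y_0$ it was shown at the end of Lemma 2.

If $-1<y_0<-r$, then $J(0)<0$ for large $L$. The hole lies at $k=i\chi$, where

$$\tanh(\chi/2)\coth\hat\Phi=|\Delta|.$$

By (13), $\hat\Phi\ge cL\chi$. So $\chi$ stays away from zero, $\coth\hat\Phi\to1$, and $y_h\to y_0$. This is the state in which the interface is bound to the wall.

For $H\le H_w$, that is $-q\le\zeta\le0$, Eqs. (18) and (19) now give

$$\ln\Lambda_{\rm f}-C_L\to S(q\zeta)-S(\zeta/q),$$

$$\ln\Lambda_{\rm o}-C_L\to S(q\zeta)-S(\zeta/q)+f_b-\varepsilon\big(-\min\{1,e^{2\tau-3\lambda}\}\big).$$

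For $H\ge H_w$ we have $|y_0|\ge1$ for f and $|y_0|\le q^2$ for o. Equations (18) and (20) give

$$\ln\Lambda_{\rm f}-C_L\to S(q\zeta)+S(q/\zeta)+2w-\sigma,$$

$$\ln\Lambda_{\rm o}-C_L\to S(q\zeta)+S(q/\zeta)+2w+f_b.$$

This proves Eq. (8).

Both limits are continuously differentiable in $H$. At the thresholds this follows from $\varepsilon'(-1)=\varepsilon'(-q^2)=0$. For $H>H_w$ they are analytic and symmetric under $\zeta\to1/\zeta$, hence analytic in $\cosh2\theta$.

Each $\ln\Lambda$ is convex in $\ln\kappa_N$, since the entries of $\mathsf T$ are polynomials in $\kappa_N$ with nonnegative coefficients. So the derivatives also converge for $0<H<K_1$. The point $H=0$ is covered by part (ii).

The positivity of $m_s$ between the thresholds follows from the strict monotonicity of $\varepsilon$ on $[-1,-q^2]$. Its linear onset follows from $\varepsilon(-e^{-\chi})=\sigma-\frac12\varepsilon_2\chi^2+O(\chi^4)$ with $\chi=3\lambda-2\tau$.

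### C. Critical regime

For parts (ii) and (iii) let $H\le H_t+O(1/L)$. Then $h=0$ for f, using $r_2$, and $h=1$ for o, using $r_1$. Equations (18) and (19) give

$$\ln(\Lambda_{\rm o}/\Lambda_{\rm f})=f_b-\varepsilon(y_h)+\mathcal R,$$

where $\mathcal R$ is a fixed bounded linear functional of the two functions $\eta$.

Write $y_h=-e^{ik_h}$ and $Y=k_h^2$. For o we have $\Delta=\tanh(\tau-3\lambda/2)\ge-O(1/L)$. Either $k_h$ is real with $\Phi(k_h)<\pi$, or $k_h=i\chi$ with $\tanh(\chi/2)\le-\Delta$. In both cases $Y=O(L^{-2})$.

We must also control the derivative of the remainder. Let a dot denote $d/dH$. From $\dot\eta=-\dot{\mathfrak a}/(1-\mathfrak a)$ and Eq. (16),

$$\|\dot\eta\|\le Ce^{-cL}\big(1+|\dot Y|+\|\dot\eta\|\big).$$

Thus $\|\dot\eta\|=O(e^{-cL})(1+|\dot Y|)$, and

$$\frac{Q-1}{Q}\,m_s=-\frac{\varepsilon_2}{2}\,\dot Y\,[1+O(L^{-2})]+O(e^{-cL}). \tag{21}$$

Put $G=\Phi(k_h)/k_h$. By Eq. (16),

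$$G=L\,p(k_h)/k_h+b_1(Y,\zeta)+\delta=vL+O(1).$$

Here $b_1$ is analytic and independent of $L$, and $\delta$ is the term containing $\eta$. The values of $\nu_n$ and $\mu_n$ give

$$b_1(0,\zeta)={\rm const}-\sum_{n\ge1}\frac{q^{3n}+q^{-n}}{1+q^{2n}}\,e^{-2n\tau}.$$

In terms of the function $\phi^2(z)$ of the theorem, the hole equation $J=0$ reads

$$YG^2=\phi^2(z_L),\qquad z_L=-\Delta\,G\,k_h\cot(k_h/2). \tag{22}$$

In our range $z_L$ is bounded above, so $z_L\mathcal M(z_L)$ is bounded. Differentiating Eq. (22) and collecting the terms in $\dot Y$, we obtain

$$G^2\dot Y\,[1+O(L^{-2})]=2\mathcal M(z_L)\,[G\dot\Delta+O(1)]-2YG\,[\dot b_1(0,\zeta)+O(L^{-2})]. \tag{23}$$

Now fix $H<H_t$. Then $\Delta>0$ and $z_L=-2\Delta G+O(1/L)\to-\infty$. In this limit $\phi^2=\pi^2+O(1/L)$ and $\mathcal M=2\pi^2z_L^{-2}[1+O(1/L)]$. Equation (23) becomes

$$\dot Y=-\frac{2\pi^2}{(vL)^3}\,\frac{d}{dH}\Big[\frac1{2\Delta}+b_1(0,\zeta)\Big]+O(L^{-4}).$$

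Since $1/(2\Delta)=\frac12+\sum_nq^{-3n}e^{-2n\tau}$, the bracket is $b(H)$ plus a constant. With Eq. (21) this proves Eq. (9).

At $H=0$ we use $d(e^{-2\tau})/dH=1/(4\sinh2\lambda\sinh2w)$ and $Q-1=\sinh3\lambda/\sinh\lambda$. This gives Eq. (10).

### D. Tricritical point and crossover regime

For $H=H_t+z/(2gvL)$ we have $\Delta=-z/(2vL)+O(L^{-2})$ and $\dot\Delta\to-g$. Hence $z_L\to z$.

The first term on the right of Eq. (23) is now of order $L$, and the second is of order $1/L$. So $L\dot Y\to-2g\mathcal M(z)/v$, and Eq. (21) gives Eq. (11). This completes the proof of the theorem. ∎

## IV. Discussion

The scaling dimensions $x_s=3$ and $x_s^{\rm tr}=1$, the linear onset above $H_t$, and the crossover function $\mathcal M$ are the same for all $Q>4$ and all anisotropies. For these quantities the universality proposed in Ref. [6] is correct, and the $Q$ dependence of $x_s$ reported in Ref. [8] cannot persist asymptotically.

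The solution of Ref. [6] is recovered as $Q\to\infty$. Equation (10) tends to $2\pi^2/L^3$. The condition $J=0$ becomes their quantization condition, with $h_s=1/\rho$. In the Hamiltonian limit $w\to0$,

$$\frac{H_t}{K_1}\to\frac{\sinh^2\lambda}{\cosh(5\lambda/2)\cosh(\lambda/2)},$$

which behaves as $Q^{-1/2}$ for large $Q$, in agreement with their threshold.

The formulas also explain the slow numerical convergence. The leading terms of the Poisson-resummed series are

$$\sigma\simeq8\sin(\pi w/\lambda)\,e^{-\pi^2/2\lambda},\qquad v\simeq(4\pi/\lambda)\cos(\pi w/\lambda)\,e^{-\pi^2/2\lambda}.$$

For the isotropic $Q=9$ model they give $1/(2\sigma)\approx14.9$, the known correlation length quoted in Ref. [6], and $v\approx0.055$. The $L^{-3}$ law requires $\pi/(vL)\ll1$, whereas $vL\approx2$ at $L=40$.

Equation (1) gives $H_t=0.144,\ 0.201,\ 0.232,\ 0.250,\ 0.261$ for $Q=5,\dots,9$. As $Q\downarrow4$ it gives $H_t\simeq(Q-4)/4$. The tricritical field therefore does not have the essential singularity conjectured in Ref. [6]. That singularity appears in $v$ instead.

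The second threshold $H_w$ is invisible in the scaling used at $Q=\infty$. Above it $\Sigma=-\sigma$, which is the free-energy condition for the ordered phase to wet the wall. The surface magnetization then no longer depends on the bulk phase.

Our method is confined to the transition line, where the model is integrable. It does not determine the thermal exponents $\beta_s$, $\nu_\parallel$ and $\nu_\perp$, and we have not treated the anisotropy exponent or the full magnetization profile. Their independence of $Q$ is not proved here.

## Appendix A: Proof of Lemma 1

The matrices $R_j(u)=\sinh(\lambda-u)+\sinh u\;e_j$ satisfy the Yang-Baxter equation and the unitarity relation $R_j(u)R_j(-u)=\sinh(\lambda-u)\sinh(\lambda+u)$. Add a strand 0 on the left, and let ${\rm Tr}_0$ close it. Then ${\rm Tr}_0R_0(u)=\sinh(2\lambda-u)$. With $u=x+\lambda/2$, define

$$D(x)={\rm Tr}_0\big[R_0(u+\xi_1)\cdots R_N(u+\xi_{N+1})\,R_N(u-\xi_{N+1})\cdots R_0(u-\xi_1)\big].$$

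We use the known result [12] that, for arbitrary $\xi_j$, the matrices $D(x)$ commute and $D(-x)=D(x)$. Thus $D$ is a polynomial in $X$. Put

$$T_0(x)=\sinh2x\prod_j\sinh(x-\xi_j)\sinh(x+\xi_j),\qquad T_1(x)=\sinh2x\,D(x).$$

**The Potts point.** Choose $\xi_j=(-1)^{j+1}w$ for $j\le N$ and $\xi_{N+1}=\theta$. The two middle factors combine to

$$\tfrac12[\cosh(2\lambda-2u)-\cosh2\theta]+\sinh2u\sinh\lambda\;e_N .$$

Divide $D$ by $\frac12[\cosh(2\lambda-2w)-\cosh2\theta]$, which makes it analytic at $H=0$. At $u=w$ the middle factor becomes $1+\kappa_Ne_N$, and half of the other factors are scalars. Hence

$$D(w-\lambda/2)=\sinh^N\!\lambda\;\sinh(2\lambda-2w)\,\sinh^{N-1}(\lambda-2w)\;\mathsf T. \tag{A1}$$

Since $\Lambda$ is simple, its eigenvector is an eigenvector of every $D(x)$. We call the eigenvalue $t(x)$. This common eigenvector persists for nearby generic $\xi_j$, which we now consider, without the normalizing factor.

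**Two properties of $D$.** First, at every zero $\xi$ of $T_0$,

$$T_1(\xi+\tfrac\lambda2)\,T_1(\xi-\tfrac\lambda2)=T_0(\xi+\lambda)\,T_0(\xi-\lambda). \tag{A2}$$

By evenness, the left side involves $D$ at $u=\xi$ and at $u=-\xi$. For $\xi=\pm\xi_1$, one factor $R_0$ in each is a scalar and the other is traced. The remaining factors cancel in pairs by unitarity, leaving (A2). The Yang-Baxter equation permutes the $\xi_j$ by conjugation, which gives (A2) at all $\pm\xi_j$. For $\xi=0$ and $\xi=i\pi/2$, unitarity reduces $D$ directly to $\sqrt Q\prod_j\sinh(\lambda+\xi-\xi_j)\sinh(\lambda+\xi+\xi_j)$, and (A2) again follows.

Second, as $x\to+\infty$ each $R_j$ becomes proportional to the braid generator $e_j-q$. The trace then becomes a loop encircling all strands, and the Kauffman bracket rules give

$$D(x)\simeq4^{-N-1}e^{2(N+1)x}\,2\cosh[(d+1)\lambda].$$

**Polynomial solutions.** Replace $T_1$ by its eigenvalue and consider

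$$T_1(x)P(x)=T_0(x+\tfrac\lambda2)P(x-\lambda)+T_0(x-\tfrac\lambda2)P(x+\lambda). \tag{A3}$$

This is a $q$-difference equation with a regular singular point at $y=0$. The exponents $m$ in $P\sim y^{-m}$ solve $\cosh[(N+2-2m)\lambda]=\cosh[(d+1)\lambda]$. They are $L$ and $L+2$ for f, and $L+1$ and $L+2$ for o.

The local theory of such equations [16] gives two solutions for large $\operatorname{Re}x$. The one with the smaller exponent, $P_1$, is a convergent Laurent series in $y$. The other is such a series plus a multiple of $xP_1$.

Continue either solution to the left by solving (A3) for $P(x-\lambda)$. A pole could arise only when $x=\xi-\lambda/2$, with $\xi$ a zero of $T_0$, and these zeros are simple. But (A3) at $x=\xi+\lambda/2$ reads

$$T_1(\xi+\tfrac\lambda2)P(\xi+\tfrac\lambda2)=T_0(\xi+\lambda)P(\xi-\tfrac\lambda2). \tag{A4}$$

Together with (A2), this makes the numerator vanish at $x=\xi-\lambda/2$. So both solutions are entire. The coefficients of the recursion are bounded as $\operatorname{Re}x\to-\infty$, so the growth is at most exponential, and both Laurent series terminate.

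The odd part $O$ of either solution also solves (A3). We have $O(0)=0$, and (A3) at $x=0$ gives $O(\lambda)=0$. By recursion $O(j\lambda)=0$ for all $j\ge0$, which forces this exponential polynomial to vanish. So both solutions are even, and the term $xP_1$ is absent. They are polynomials in $X$ whose degrees are the two exponents.

For f we take the solution of degree $L$. For o we take a nonzero combination of the two solutions that vanishes at $\theta+\lambda/2$. By (A4) it also vanishes at $\theta-\lambda/2$. Dividing it by $\beta_0(x+\lambda/2)\beta_0(x-\lambda/2)$ leaves a polynomial of degree at most $L$. The division replaces $\beta_0(x+\lambda/2)$ by $\beta_0(x-3\lambda/2)$ in the equation.

Now normalize $P$ and let the $\xi_j$ tend to their Potts values, and then let $H\to0$ if required. A subsequential limit is a nonzero solution of Eq. (6). At $x=\lambda/2-w$ we have $A(-x)=0$, so Eqs. (6) and (A1) give Eq. (7).

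**Uniqueness.** Two independent solutions of Eq. (6) of degree at most $L$ would have a Wronskian

$$W(x)=P_1(x+\tfrac\lambda2)P_2(x-\tfrac\lambda2)-P_1(x-\tfrac\lambda2)P_2(x+\tfrac\lambda2),$$

which is a nonzero Laurent polynomial in $y$ of degree at most $2L$. Equation (6) fixes the ratio $W(x+\lambda/2)/W(x-\lambda/2)$. Hence $W$ is a constant times

$$\sinh2x\,[\sinh(x-w)\sinh(x+w)]^N\times\begin{cases}\beta_0(x),&{\rm f},\\ [\beta_0(x-\lambda)\beta_0(x)\beta_0(x+\lambda)]^{-1},&{\rm o}.\end{cases}$$

For f, and for o at $H=0$, the degree exceeds $2L$. For o at $H>0$ there is a pole at $x=\theta+\lambda$. Both are contradictions.

So $P$ spans the one-dimensional kernel of a real matrix that depends analytically on the parameters. This gives the reality, continuity and analyticity claimed. ∎

## Appendix B: The starting point at large Q

Take f at $H=0$, with $N=2L$ and $w/\lambda$ fixed, and let $\lambda\to\infty$. Represent each arc by the vector $q^{-1/2}|{\uparrow\downarrow}\rangle+q^{1/2}|{\downarrow\uparrow}\rangle$. Then $R(u)$ has the following entries:

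- $\sinh(\lambda-u)$ for parallel spins;
- $\sinh u$ for the exchange of antiparallel spins;
- $e^{u}\sinh\lambda$ for ${\uparrow\downarrow}\to{\uparrow\downarrow}$, and $e^{-u}\sinh\lambda$ for ${\downarrow\uparrow}\to{\downarrow\uparrow}$.

The trace gives the auxiliary spin $\alpha=\pm1$ the weight $e^{-\lambda\alpha}$.

In each term of $D(x)$ the exponential factors telescope. Together with the trace weight they give

$$e^{x(\alpha-\alpha')-\lambda(\alpha+\alpha')/2}\prod_je^{\xi_j(\alpha_j^{\rm in}-\alpha_j^{\rm out})/2},$$

where $\alpha'$ is the auxiliary spin at the right end and the $\alpha_j$ are the site spins. The product over $j$ is a diagonal similarity transformation and can be dropped.

For bounded $x$, the first two kinds of entries are $O(e^{\lambda/2+w})=o(\sinh\lambda)$. So one term dominates: all $2N$ entries are of the third kind, and $\alpha=\alpha'=-1$. Hence $q\sinh^{-2N}\!\lambda\;D(x)$ is similar to a matrix that tends to the projector on $|{\uparrow\downarrow}\cdots{\uparrow\downarrow}\rangle$.

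The Perron vector is nonnegative and has a positive component on this state. The matrix $D(0)$ is nonnegative, so $t(0)$ is at least the corresponding diagonal entry. By continuity in $x$,

$$t(x)=q^{-1}\sinh^{2N}\!\lambda\;[1+o(1)]$$

uniformly on compact sets.

Write $P=\sum_{|j|\le L}a_jy^j$, with $a_{-j}=a_j$ and $\max|a_j|=1$. Then $q^{2L}P(x\mp\lambda)=a_Ly^{\pm L}+o(1)$, and Eq. (6) becomes

$$(y^{-1}-y)P=a_L\,(y^{-L-1}-y^{L+1})+o(1).$$

So $a_L$ stays away from zero, and $P/a_L$ tends to the Chebyshev polynomial $U_L(X)$, whose zeros are simple and lie in $(-1,1)$. Also $\mathfrak a\to y^{2L+2}$.

For $L\ge L_0$ the hypotheses of Lemma 2 therefore hold at large $\lambda$, with $r=r_2$ and $h=0$. The $L$ zeros of $tP$ in $\mathcal E_{r_2}$ are then those of $P$, so these points are regular. ∎
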